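\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cdb}{\mathbb C}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\Ball}{Ball}

\begin{document}

\title[Jordan operator algebras: an internal characterization]{Jordan operator algebras: an internal characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize Jordan operator algebras among operator spaces with a commutative product by one condition on the matrix norms. No containing space, approximate identity or Jordan identity is assumed. This answers a question of Blecher and Wang, and the associative version answers a question of Blecher and Neal. Given a contractive approximate identity, the condition need only be tested on one square at a time; without one, no bounded number of variables suffices. We also show that a Jordan operator algebra with a separable operator space predual can be represented as a weak* closed one, and that this fails without separability.
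\end{abstract}

\maketitle

\section{Introduction}

A \emph{Jordan operator algebra} is a closed subspace of $B(H)$ which contains the square of each of its elements. Its product is $a\circ b=\frac12(ab+ba)$. We use the same name for any operator space with a commutative bilinear product $\circ$ which admits a linear complete isometry $\pi$ into some $B(H)$ with $\pi(a\circ a)=\pi(a)^2$. Our aim is to recognize such objects from their product and matrix norms alone, as the Blecher--Ruan--Sinclair (BRS) theorem \cite{BRS} does for unital associative operator algebras.

Blecher and Wang gave a first characterization in \cite[Theorems 2.1 and 2.3]{BW}. They assume that $A$ is a unital, or approximately unital, subspace of a larger space $B$, and that $\circ$ is the symmetrization of a completely contractive bilinear map $A\times A\to B$ for which the unit acts as a two-sided identity. The first question at the end of \cite{BW} asks for a purely internal characterization, with no reference to containing algebras or injective envelopes. Blecher and Neal \cite[Theorem 2.1]{BNj} then removed the unit at the price of using the injective envelope: the possible squaring maps on $A$ are the maps $a\mapsto aza$ which preserve $A$, where $z^*\in\Ball(I(A))$. This is the Jordan form of a theorem of Kaneda and Paulsen \cite{KP}. Even for associative products, the existence of a truly metric criterion in the nonunital case is posed as an open problem in \cite{BNm}.

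Our criterion comes from an elementary fact about Hilbert space operators:
\begin{equation}\label{basic}
\left\|\mat{x&r\\c&0}\right\|\le1\quad\Longrightarrow\quad\|x+rc\|\le1 .
\end{equation}
Indeed the block matrix sends $(\xi,c\xi)$ to $((x+rc)\xi,c\xi)$. For matrices $r,c$ over $A$ put
\[
r\odot c=\Big[\sum_l r_{il}\otimes c_{lj}\Big],\qquad r\circ c=\Big[\sum_l r_{il}\circ c_{lj}\Big].
\]
Call $(r,c)$ a \emph{symmetric pair} if each entry of $r\odot c$ is a symmetric tensor, that is, lies in the span of the tensors $a\otimes a$. This is a condition of linear algebra, and in a concrete Jordan operator algebra it gives $rc=r\circ c$. So every Jordan operator algebra satisfies
\begin{equation}\tag{J}
\left\|\mat{x&r\\c&0}\right\|\le1\quad\Longrightarrow\quad\|x+r\circ c\|\le1,\qquad\text{for all symmetric pairs }(r,c).
\end{equation}
Our main result is that (J) is also sufficient, with no other hypothesis.

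\subsection{Structure of the paper}

In Section 2 we prove this (Theorem \ref{main}), as a case of a representation theorem for products defined on an arbitrary subspace of $A\otimes A$. The problem from \cite{BNm} is another case. The closest earlier work is Kaneda's criterion \cite[Theorem 4.1]{Kan} for associative products. It also tests linear and quadratic terms together, but uses the norm of $I(\mathcal S(A))\otimes_hI(\mathcal S(A))$. Dor-On and Russell \cite{DR} characterize partially defined products on \emph{unital} operator spaces, and Neal and Russo \cite{NR} characterize unital operator algebras holomorphically.

Section 3 treats approximate identities. In their presence (J) may be replaced either by $\|r\circ c\|\le\|r\|\|c\|$ for symmetric pairs, which is a Jordan BRS theorem, or by the one-variable case of (J). We deduce a description of unital Jordan operator algebras which mentions no product at all. We then show that neither simplification is possible in general.

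Section 4 is about the weak* version. By work of Le Merdy \cite{LM}, Blecher \cite{Bd}, and Blecher and Magajna \cite{BM}, an associative operator algebra which is a dual operator space can be represented as a weak* closed algebra, with the given weak* topology. We prove the Jordan analogue when the predual is separable, and give a unital counterexample when it is not.

\subsection{Background and notation}

Operator spaces are complex, and complete unless they are built from algebraic tensor products. Complete contractivity of a bilinear map refers to the Haagerup tensor product. Linear maps are applied to matrices entrywise. A triple $(x,r,c)$ is \emph{admissible} over $X$ if $x\in M_n(X)$, $r\in M_{n,k}(X)$, $c\in M_{k,n}(X)$ and the block matrix in \eqref{basic} is a contraction. Rectangular $x$ may be allowed, by padding with zeros.

We use the following facts from \cite[Chapter 4]{BLM}. Let $X\ne(0)$ be an operator space and $\mathcal S(X)$ its Paulsen system. Then $L=I(\mathcal S(X))$ is an injective unital $C^*$-algebra with a projection $p$ such that $Z=pLp^\perp\supset X$ is an injective envelope of $X$. Both envelopes are \emph{rigid}: a complete contraction on $Z$ fixing $X$, or on $L$ fixing $\mathcal S(X)$, is the identity. The $C^*$-algebras $L_1=pLp$ and $L_2=p^\perp Lp^\perp$ are injective, hence monotone complete, hence densely spanned by their projections. We represent $L$ faithfully and unitally on $K\oplus H$, with $p$ the projection onto $K$, so that $Z\subset B(H,K)$. By injectivity there is a conditional expectation $\Theta:B(K\oplus H)\to L$. This notation is in force whenever an operator space $X$, or $A$, is given.

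\section{The internal characterization}

\subsection{Two lemmas}

The first lemma is the standard argument for the injectivity of the Haagerup tensor product, with the corner $x$ carried along.

\begin{lemma}\label{red}
Let $(x,r,c)$ be admissible over $Z$, and suppose that $r\odot c\in M_n(Y\otimes Y)$ for a closed subspace $Y$ of $Z$. Then there is an admissible $(x,r',c')$ with $r'\odot c'=r\odot c$ such that $r'$ and $c'$ have entries in $Y$.
\end{lemma}

\begin{proof}
If $r\odot c=0$ take $r'$ and $c'$ to be zero. Otherwise we may assume that $k$ is minimal among admissible triples with the same $x$ and $r\odot c$. If the columns of $r$ are linearly dependent, there is an isometry $v\in M_{k,k-1}$ with $rvv^*=r$. Then $(x,rv,v^*c)$ is admissible and $rv\odot v^*c=r\odot c$, a contradiction. So the columns of $r$ are independent, and likewise the rows of $c$. If a functional $f$ on $Z$ annihilates $Y$, then $\sum_lf(r_{il})c_{lj}=0$ for all $i,j$, whence $f(r_{il})=0$ for all $i,l$. Thus $r$ has entries in $Y$, and similarly so does $c$.
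\end{proof}

\begin{lemma}\label{getz}
Let $\psi:Z\times Z\to Z$ be a completely contractive bilinear map with $\psi(ua,bv)=u\psi(a,b)v$ for $u\in L_1$, $v\in L_2$. Then there is $z\in\Ball(p^\perp Lp)$ with $\psi(a,b)=azb$ for all $a,b\in Z$.
\end{lemma}

\begin{proof}
Let $r=[a_i]\in M_{n,1}(Z)$ and $c=[b_j]\in M_{1,n}(Z)$. For $\epsilon>0$ put $u=(rr^*+\epsilon)^{1/2}\in M_n(L_1)$ and $v=(c^*c+\epsilon)^{1/2}\in M_n(L_2)$. Then $u^{-1}r$ and $cv^{-1}$ are contractions, and $[\psi(a_i,b_j)]=u\,\psi(u^{-1}r\odot cv^{-1})\,v$. Letting $\epsilon\to0$ we get
\[
\Big|\sum_{i,j}\langle\psi(a_i,b_j)\xi_j,\eta_i\rangle\Big|\le\Big\|\sum_jb_j\xi_j\Big\|\,\Big\|\sum_ia_i^*\eta_i\Big\|,\qquad \xi_j\in H,\ \eta_i\in K.
\]
Hence there is a contraction $z_0:K\to H$ with $\langle z_0b\xi,a^*\eta\rangle=\langle\psi(a,b)\xi,\eta\rangle$, that is, $az_0b=\psi(a,b)$. Take $z=\Theta(z_0)$.
\end{proof}

\subsection{Partially defined products}

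\begin{theorem}\label{part}
Let $X$ be an operator space, $S$ a linear subspace of $X\otimes X$, and $m:S\to X$ a linear map. The following are equivalent:
\begin{itemize}
\item[(i)] There is a complete isometry $\pi$ from $X$ into a $C^*$-algebra such that $\pi(m(u))=\sum\pi(a_i)\pi(b_i)$ for all $u=\sum a_i\otimes b_i\in S$.
\item[(ii)] $\|x+m(r\odot c)\|\le1$ whenever $(x,r,c)$ is admissible over $X$ and $r\odot c$ has entries in $S$.
\item[(iii)] There is $z\in\Ball(p^\perp Lp)$ with $m(u)=\sum a_izb_i$ for all $u=\sum a_i\otimes b_i\in S$.
\end{itemize}
\end{theorem}

\begin{proof}
That (i) implies (ii) is \eqref{basic}.

(iii) $\Rightarrow$ (i) \ This is a device from \cite[p.\ 194]{BRS}. Put $\omega=z+(p^\perp-zz^*)^{1/2}\in L$. Then $\omega\omega^*=p^\perp$, and $\omega b=zb$ for $b\in Z$. So
\begin{equation}\label{rep}
\pi(a)=a\omega
\end{equation}
is a complete isometry from $Z$ into $L$ with $\pi(a)\pi(b)=\pi(azb)$.

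(ii) $\Rightarrow$ (iii) \ Let $E=Z\oplus(Z\otimes Z)$, an $L_1$-$L_2$-bimodule with actions $u(x,a\otimes b)v=(uxv,ua\otimes bv)$. Put
\[
\mathcal B_n=\{(x,r\odot c)\in M_n(E):(x,r,c)\text{ is admissible over }Z\}.
\]
These sets are absorbing and are closed under direct sums. Also $\alpha\mathcal B_n\beta\subset\mathcal B_l$ for contractions $\alpha\in M_{l,n}(L_1)$ and $\beta\in M_{n,l}(L_2)$, since $(\alpha x\beta,\alpha r,c\beta)$ is admissible if $(x,r,c)$ is. Taking scalar $\alpha,\beta$ we see that the $\mathcal B_n$ are absolutely convex and that their Minkowski functionals satisfy Ruan's axioms. These functionals are norms, because $\|(x,u)\|\ge\max\{\|x\|,\|u\|_h\}$. So $E$ is an operator space containing $Z=Z\oplus0$ completely isometrically, and $\|\alpha y\beta\|\le\|y\|$ for $y\in M_n(E)$ and $\alpha,\beta$ as above.

By (ii) and Lemma \ref{red}, the map $(x,u)\mapsto x+m(u)$ is completely contractive on the subspace $X\oplus S$ of $E$. Extend it to a complete contraction $\Phi:E\to Z$. By rigidity $\Phi$ is the identity on $Z$.

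We show that $\Phi$ is a bimodule map, by the usual argument for Tomiyama's theorem. Let $e\in L_1$ be a projection, $e'=p-e$, $y\in E$, and $w=e'\Phi(ey)$. For $t>0$,
\[
(1+t)\|w\|=\|e'\Phi(ey+tw)\|\le\left\|\mat{e&e'}\mat{y\\tw}\right\|\le(\|y\|^2+t^2\|w\|^2)^{1/2}.
\]
Squaring and letting $t\to\infty$ gives $w=0$. Likewise $e\Phi(e'y)=0$, so that $\Phi(ey)=e\Phi(ey)=e\Phi(y)$. Thus $\Phi$ is a left $L_1$-module map, and by symmetry a right $L_2$-module map.

The map $\psi(a,b)=\Phi(0,a\otimes b)$ is completely contractive, since $(0,r,c)$ is admissible for contractions $r,c$. Its linearization extends $m$, so Lemma \ref{getz} gives (iii).
\end{proof}

\subsection{Jordan and associative products}

\begin{theorem}\label{main}
An operator space $A$ with a commutative bilinear product $\circ:A\times A\to A$ is a Jordan operator algebra if and only if it satisfies {\rm(J)}.
\end{theorem}

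\begin{proof}
Apply Theorem \ref{part} with $S$ the symmetric tensors and $m(\sum a_i\otimes b_i)=\sum a_i\circ b_i$. Since $S$ is spanned by the $a\otimes a$, condition (i) there says exactly that $\pi(a\circ a)=\pi(a)^2$.
\end{proof}

In particular (J) forces the Jordan identity, and forces the Jordan algebra to be special. The next result solves the problem from \cite{BNm}. Associativity is not assumed.

\begin{corollary}\label{ass}
An operator space $A$ with a bilinear product is completely isometrically isomorphic to an associative operator algebra if and only if $\|[x_{ij}+r_ic_j]\|\le1$ for every admissible $(x,r,c)$ in which $r$ is a column and $c$ is a row.
\end{corollary}

\begin{proof}
We need only verify Theorem \ref{part} (ii) for $S=A\otimes A$. Let $(x,r,c)$ be admissible, and let $r',c'$ be obtained by deleting the last column $r''$ of $r$ and the last row $c''$ of $c$. Apply the hypothesis to the last column and row of the whole block matrix. This shows that $(x+r''c'',r',c')$ is admissible, and we finish by induction on $k$.
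\end{proof}

\section{Approximate identities and the number of variables}

\subsection{The approximately unital case}

As in \cite{BW}, a \emph{J-cai} for $(A,\circ)$ is a net $(e_t)$ in $\Ball(A)$ with $e_t\circ a\to a$ for all $a\in A$.

\begin{lemma}\label{sq}
Let $X$ be a subspace of $B(H,K)$, let $e\in B(H,K)$ be a contraction, and let $q:X\to X$ be a function such that
\begin{equation}\label{star}
|\langle(e+2\lambda a+\lambda^2q(a))\xi,\eta\rangle|\le\|(e+\lambda a)\xi\|\,\|(e+\lambda a)^*\eta\|
\end{equation}
for all $a\in X$, $\lambda\in\Cdb$, $\xi\in H$, $\eta\in K$. Then $e$ is a partial isometry, $a=ee^*a=ae^*e$ for $a\in X$, and $\pi(a)=e^*a$ is a complete isometry with $\pi(q(a))=\pi(a)^2$.
\end{lemma}

\begin{proof}
Taking $\lambda=0$ and $\eta=e\xi$ gives $\|e\xi\|\le\|e^*e\xi\|$. So $e^*e\le(e^*e)^2$, and $e^*e$ is a projection. If $e\xi=0$ then \eqref{star} gives $\|(2a+\lambda q(a))\xi\|\le\|a\xi\|\,\|e+\lambda a\|$ for $\lambda\ne0$. Letting $\lambda\to0$ we get $a\xi=0$. Thus $a=ae^*e$, and similarly $a=ee^*a$. Identifying the initial and final spaces of $e$, we may now assume that $H=K$ and $e=1$. For small $|\lambda|$, \eqref{star} says that
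\begin{align*}
F(\lambda)&=(1+\lambda a)^{-1}(1+2\lambda a+\lambda^2q(a))(1+\lambda a)^{-1}\\
&=1+\lambda^2(1+\lambda a)^{-1}(q(a)-a^2)(1+\lambda a)^{-1}
\end{align*}
is a contraction. Since $F(0)=1$, the maximum principle shows that each function $\langle F(\lambda)\xi,\xi\rangle$ is constant. Hence $q(a)=a^2$.
\end{proof}

\begin{theorem}\label{au}
Let $A$ be an operator space with a commutative bilinear product $\circ$ which has a J-cai. The following are equivalent:
\begin{itemize}
\item[(i)] $A$ is a Jordan operator algebra.
\item[(ii)] $\|r\circ c\|\le\|r\|\,\|c\|$ for every symmetric pair $(r,c)$.
\item[(iii)] For all $a\in A$, $x\in M_n(A)$, and scalar $\alpha\in M_{n,1}$, $\beta\in M_{1,n}$,
\[
\left\|\mat{x&\alpha a\\ \beta a&0}\right\|\le1\quad\Longrightarrow\quad\|x+\alpha\beta\,(a\circ a)\|\le1 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Both (ii) and (iii) are cases of (J), so they follow from (i).

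(ii) $\Rightarrow$ (i) \ The product is completely contractive on the symmetric tensors in $A\otimes_hA\subset Z\otimes_hZ$. By injectivity there is a completely contractive bilinear $\psi:Z\times Z\to Z$ with $\psi(a,b)+\psi(b,a)=2a\circ b$ for $a,b\in A$. Taking weak* limits along an ultrafilter containing the tails of the net, define complete contractions on $Z$ by
\[
T_1(y)=\Theta(\lim_t\psi(e_t,y)),\qquad T_2(y)=\Theta(\lim_t\psi(y,e_t)).
\]
Their average fixes $A$, so it is the identity of $Z$. The identity is an extreme point of the ball of any unital Banach algebra (see \cite{BK}), so $T_1=T_2=I_Z$.

Let $a\in\Ball(Z)$ and $b,y\in Z$. Apply $\psi$ to the diagonal matrix $a\oplus e_t$ and the column with entries $b,y$, pass to the limit, and apply $\Theta$. We obtain the multiplier inequality of \cite{BEZ}:
\[
\left\|\mat{\psi(a,b)\\y}\right\|\le\left\|\mat{b\\y}\right\| .
\]
Let $f\in L_2$ be a projection, $f'=p^\perp-f$, and $w=\psi(a,bf)f'$. For $s>0$,
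\[
(1+s^2)^{1/2}\|w\|=\left\|\mat{\psi(a,bf)\\sw}f'\right\|\le\left\|\mat{bf\\sw}\right\|=\max\{\|bf\|,s\|w\|\}.
\]
Taking $s$ large shows that $w=0$. Interchanging $f$ and $f'$, we conclude that $\psi(a,bf)=\psi(a,b)f$. So $\psi(a,\cdot)$ is a right $L_2$-module map. Using $T_2$ we see likewise that $\psi(\cdot,b)$ is a left $L_1$-module map. By Lemma \ref{getz}, $a\circ a=aza$ on $A$ for a fixed contraction $z$, and Theorem \ref{part} gives (i).

(iii) $\Rightarrow$ (i) \ Write $q(a)=a\circ a$. Fix $a$, and let $S=\Cdb\,a\otimes a$. By Lemma \ref{red} with $Y=\Cdb a$, and the induction in Corollary \ref{ass}, condition (ii) of Theorem \ref{part} holds for $S$. So $q(a)=az_aa$ for a contraction $z_a$ depending on $a$. Therefore
\begin{equation}\label{loc}
|\langle q(a)\xi,\eta\rangle|\le\|a\xi\|\,\|a^*\eta\|,\qquad a\in A,\ \xi\in H,\ \eta\in K.
\end{equation}
Convex sets have the same closure in the weak operator and strong* topologies. Passing to convex combinations of tails, and to subnets, we may thus assume that $e_t\to e$ strong* and $q(e_t)\to f$ in the weak operator topology, for some $e,f\in B(H,K)$. Apply \eqref{loc} to $e_s-e_t$, noting that $q(e_s-e_t)=q(e_s)-2e_s\circ e_t+q(e_t)$. Taking the limit first in $t$ and then in $s$ gives $2f-2e=0$. Now \eqref{loc} applied to $e_t+\lambda a$ yields \eqref{star} in the limit, and Lemma \ref{sq} gives (i).
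\end{proof}

\begin{remark}
If $\circ$ is the symmetrization of a completely contractive bilinear map $m$ into any containing operator space, then $r\circ c=m(r\odot c)$ for symmetric pairs, so (ii) holds. Thus Theorem \ref{au} contains the characterizations of Jordan operator algebras in \cite[Theorems 2.1 and 2.3]{BW}. It also shows that one need not assume there that $A$ is an (approximately) unital operator space, or that $m$ itself has an identity. If $A$ is an operator system whose unit is an identity for $\circ$, then the representation may be taken to be unital, hence selfadjoint, and $A$ is a JC*-algebra.
\end{remark}

In the unital case the product can be eliminated from the statement.

\begin{corollary}
Let $X$ be an operator space and $e\in\Ball(X)$. There is a complete isometry from $X$ onto a Jordan operator algebra taking $e$ to its identity if and only if for each $a\in X$ there is $b\in X$ such that
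\[
\left\|\mat{x&\alpha(e+\lambda a)\\ \beta(e+\lambda a)&0}\right\|\le1\quad\Longrightarrow\quad\|x+\alpha\beta\,(e+2\lambda a+\lambda^2b)\|\le1
\]
for all $n$, $\lambda\in\Cdb$, $x\in M_n(X)$, $\alpha\in M_{n,1}$ and $\beta\in M_{1,n}$.
\end{corollary}

\begin{proof}
For necessity take $b=a^2$. Conversely, choose such a $b=q(a)$ for each $a$. The proof of \eqref{loc}, applied to $e+\lambda a$, gives \eqref{star}. (If $e+\lambda a=0$, the hypothesis forces $e+2\lambda a+\lambda^2b=0$.) Now use Lemma \ref{sq}.
\end{proof}

\subsection{Sharpness}

Write (J$_d$) for (J) restricted to those symmetric pairs whose entries together span a space of dimension at most $d$. By Theorem \ref{au}, (J$_1$) implies (J) if there is a J-cai.

\begin{theorem}\label{sharp}
For each $d\ge1$ there is a finite dimensional operator space with a commutative, associative and completely contractive product, which satisfies {\rm(J$_d$)} but is not a Jordan operator algebra.
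\end{theorem}

\begin{proof}
Let $V=\Cdb^{d+1}$ and $G=\Cdb^{2d+1}$, with standard bases $v_0,\dots,v_d$ and $g_0,\dots,g_{2d}$. Let $P$ be the orthogonal projection on $V\otimes G$ whose kernel is spanned by
\[
n_i=\sum_{j=0}^dv_j\otimes g_{i+j},\qquad 0\le i\le d.
\]
The shifts of a nonzero finite sequence are linearly independent, so every nonzero element of $\ker P$ has rank $d+1$. By compactness there is $\epsilon\in(0,1]$ with $\|P\zeta\|\ge\epsilon\|\zeta\|$ for all tensors $\zeta$ of rank at most $d$. Put $\sigma(v)g=P(v\otimes g)$, and let $A$ consist of the operators
\[
a(v,w)=\mat{w^T&v^T\\ \sigma(v)&0}:G\oplus V\to\Cdb\oplus(V\otimes G),\qquad v\in V,\ w\in G.
\]
Define
\[
a(v,w)\circ a(v',w')=\epsilon\,\langle v,v_0\rangle\langle v',v_0\rangle\,a(0,g_0).
\]
This product is commutative, and all triple products vanish. It is completely contractive, because $a(v,w)\mapsto\langle v,v_0\rangle$ is a contractive functional.

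Let $V_0\subset V$ have dimension at most $d$. By the choice of $\epsilon$ there is a contraction $z_0:V\otimes G\to V$ with $z_0P\zeta=\epsilon\langle\zeta,v_0\otimes g_0\rangle v_0$ for $\zeta\in V_0\otimes G$. With $z=0\oplus z_0$ we have $a(v,w)\circ a(v',w')=a(v,w)\,z\,a(v',w')$ for $v,v'\in V_0$. So (J$_d$) follows from \eqref{basic}, with $r$ replaced by $[r_{ij}z]$.

To see that (J) fails, let $\kappa=(2d+1)^{-1/2}$, and put $v_j=0$ for $j\notin\{0,\dots,d\}$. With $0\le i\le d$ and $0\le l\le2d$, define rows $x,r$ and a matrix $c$ by
\[
x_l=\kappa\,a(0,g_l),\qquad r_i=a(v_i,0),\qquad c_{il}=\delta\,a(v_{l-i},0),
\]
where $\delta>0$ is chosen with $\|c\|\le1$. The $l$th entry of $r\odot c$ is $\delta\sum_{i+j=l}r_i\otimes r_j$, so the pair is symmetric. Also $r\circ c=[\delta\epsilon\,a(0,g_0),0,\dots,0]$. The operator $x$ is a rank one partial isometry with initial unit vector $\xi=\kappa(g_l\oplus0)_l$, and $c\xi=\delta\kappa(0\oplus Pn_i)_i=0$. Hence $x^*x+c^*c\le1$. It follows that $(x/\mu,tr/\mu,c/\mu)$ is admissible for $t>0$ and $\mu=(1+t^2\|r\|^2)^{1/2}$. If (J) held, evaluation at $\xi$ would give
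\[
\mu^{-1}+t\delta\epsilon\kappa\mu^{-2}\le1 .
\]
Since $\mu=1+O(t^2)$, this is false for small $t$.
\end{proof}

\section{Dual Jordan operator algebras}

In this section the predual is part of the data, and \emph{normal} means weak* continuous. By the Krein--Smulian theorem, a normal map which is bounded below is a weak* homeomorphism onto a weak* closed subspace.

\subsection{Separable preduals}

Let $X$ be a dual operator space, and let $Q:X^{**}\to X$ be the adjoint of the inclusion $X_*\subset X^*$. It is a completely contractive projection. View $X^{**}$ inside $pL^{**}p^\perp$. By Paulsen's lemma \cite[Lemma 1.3.15]{BLM} and injectivity, $Q$ extends to a unital completely positive map $\mathcal E:L^{**}\to L$ fixing $\mathcal S(X)$. By rigidity $\mathcal E$ fixes $L$, so it is an $L$-bimodule map. Thus
\begin{equation}\label{exp}
\mathcal E(u\eta v)=uQ(\eta)v,\qquad u,v\in L,\ \eta\in X^{**}.
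\end{equation}
This use of $Q$ is in the spirit of \cite{BM}. The new ingredient is the following lemma.

\begin{lemma}\label{states}
Let $X$ be a dual operator space and $B$ a separable $C^*$-subalgebra of $L$. The states $\varphi$ of $L$ such that $x\mapsto\varphi(uxv)$ is normal on $X$ for all $u,v\in B$ are weak* dense in the state space of $L$.
\end{lemma}

\begin{proof}
Let $(u_j,v_j)$ be a dense sequence in $B\times B$. Define $T_j:L^*\to X^*$ by $(T_j\varphi)(x)=\varphi(u_jxv_j)$, and put $d_j(\varphi)={\rm dist}(T_j\varphi,X_*)$.

\emph{Claim.} Given a state $\varphi$, a finite set $F\subset L$, $n\ge1$ and $\epsilon>0$, there is a state $\varphi'$ with $|\varphi'-\varphi|<\epsilon$ on $F$ and
\[
d_j(\varphi')<\epsilon,\qquad\|T_j\varphi'-T_j\varphi\|<2d_j(\varphi)+\epsilon,\qquad j\le n.
\]

Indeed $\varphi\circ\mathcal E$ is a state of $L^{**}$, so it is the pointwise limit on $L^{**}$ of a net $(\varphi_s)$ of states of $L$. Then $\varphi_s\to\varphi$ on $L$, and by \eqref{exp}
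\[
\eta(T_j\varphi_s)\to(T_j\varphi)(Q\eta),\qquad\eta\in X^{**}.
\]
Choose $g_j\in X_*$ with $\|T_j\varphi-g_j\|\le\rho_j$, where $\rho_j=d_j(\varphi)+\epsilon/4$. By Goldstine's theorem there are nets $h_{j,s}\in X_*$ with $\|h_{j,s}-g_j\|\le\rho_j$ and $h_{j,s}\to T_j\varphi$ pointwise on $X$. We may use one index set for all these nets. For $\eta\in X^{**}$ we have $\eta(h_{j,s})=h_{j,s}(Q\eta)\to(T_j\varphi)(Q\eta)$. Hence $(T_j\varphi_s-h_{j,s})_{j\le n}\to0$ weakly in $(X^*)^n$. By Mazur's theorem, a convex combination over a tail gives a state $\varphi'$ and $h_j\in X_*$ with $|\varphi'-\varphi|<\epsilon$ on $F$, $\|T_j\varphi'-h_j\|<\epsilon/2$, and $\|h_j-g_j\|\le\rho_j$. The Claim follows.

Now fix $\varphi_0$, $F$ and $\epsilon$. Obtain $\varphi_n$ from $\varphi_{n-1}$ by the Claim, using $n$ and $2^{-n}\epsilon$. For $n>j$ we have $\|T_j\varphi_n-T_j\varphi_{n-1}\|<5\cdot2^{-n}\epsilon$ and $d_j(\varphi_n)<2^{-n}\epsilon$. So $(T_j\varphi_n)_n$ converges in norm to an element of $X_*$. Any weak* cluster point $\varphi$ of $(\varphi_n)$ is therefore a state with $T_j\varphi\in X_*$ for all $j$, and $|\varphi-\varphi_0|\le\epsilon$ on $F$. As $X_*$ is closed in $X^*$, $\varphi$ has the required property.
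\end{proof}

\begin{theorem}\label{dual}
Let $A$ be a dual operator space with a commutative bilinear product satisfying {\rm(J)}. Then the product is separately normal. If $A$ is weak* separable, then it has a normal completely isometric Jordan representation on a Hilbert space. If $A_*$ is separable, this Hilbert space may be taken to be separable.
\end{theorem}

\begin{proof}
By Theorem \ref{part}, $a\circ b=\frac12(azb+bza)$ with $z\in L$. Fix $a$ and let $Tb=a\circ b$. Then $T^{**}\eta=\frac12(az\eta+\eta za)$, so $QT^{**}=TQ$ by \eqref{exp}. Hence $T^{**}$ preserves $\ker Q=(A_*)^\perp$. That is, $T^*(A_*)\subset A_*$, and $T$ is normal.

Let $D$ be a countable weak* dense subset of $A$, and let $\pi(a)=a\omega$ be as in \eqref{rep}. Let $B$ be a separable $C^*$-subalgebra of $L$ containing $1$, $\omega$ and $D$. Let $\varphi$ be a state as in Lemma \ref{states}, with GNS representation $\sigma$ of $L$ and cyclic vector $\xi$. Write $\Psi$ for the compression of $\sigma$ to the separable subspace $\overline{\sigma(B)\xi}$. This subspace reduces $\sigma(B)$, so $\Psi(yy')=\Psi(y)\Psi(y')$ if $y$ or $y'$ is in $B$.

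The complete contraction $\theta=\Psi\circ\pi$ on $A$ is normal, since
\[
\langle\theta(a)\sigma(v)\xi,\sigma(u)\xi\rangle=\varphi(u^*a\omega v),\qquad u,v\in B.
\]
We have $\theta(a\circ b)=\theta(a)\circ\theta(b)$ for $a\in D$ and $b\in A$. Both sides are normal in $a$, so $\theta$ is a Jordan homomorphism.

Take the direct sum of the maps $\theta$ over all such $B$ and $\varphi$. Given $x\in M_n(A)$, some $B$ contains its entries. By Lemma \ref{states}, the direct sum of the maps $\Psi$ belonging to this $B$ restricts to a faithful $*$-representation of $B$. Hence $\sup_\theta\|\theta(x)\|=\|\pi(x)\|=\|x\|$, as desired.

Finally suppose that $A_*$ is separable. In the weak* topology, $M_n(A)$ is then a countable union of compact metrizable sets, so it is separable and hereditarily Lindel\"of. The complement of its ball is the union of the open sets $\{x:\|\theta(x)\|>1\}$. Thus countably many $\theta$ suffice for each $n$.
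\end{proof}

\begin{corollary}
Up to completely isometric and weak* homeomorphic isomorphism, the weak* closed Jordan subalgebras of $B(\ell^2)$ are exactly the duals of separable operator spaces equipped with a commutative bilinear product satisfying {\rm(J)}.
\end{corollary}

\subsection{A counterexample}

The construction below exploits a failure of continuous selection in a nonmetrizable setting, a phenomenon studied by Corson and Lindenstrauss \cite{CL}.

\begin{theorem}\label{cex}
There is a unital Jordan operator algebra $A$ which is a dual operator space, and a nonzero $w\in A$, such that every normal completely bounded Jordan representation of $A$ on a Hilbert space annihilates $w$.
\end{theorem}

\begin{proof}
\emph{The algebra.} Let $\Gamma=I\times I$ with $I$ uncountable, and call the sets $\{i\}\times I$ \emph{lines}. A subset of $\Gamma$ is \emph{flat} if it lies in a line, and \emph{transversal} if it meets each line at most once. The subsets which are flat or transversal form a compact subset $\Omega$ of $\{0,1\}^\Gamma$. Let $W=\ell^2(\Gamma;C(\Omega)^*)$, the dual of $W_*=\ell^2(\Gamma;C(\Omega))$. Let $A=\Cdb\oplus\ell^2(\Gamma)\oplus W\oplus\Cdb$ with its natural weak* topology, and with the commutative product determined by
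\[
(\lambda,h,\mu,s)^2=\Big(\lambda^2,\,2\lambda h,\,2\lambda\mu,\,2\lambda s+\sum_\gamma h_\gamma\mu_\gamma(1)\Big).
\]
Its identity is $(1,0,0,0)$. Put $w=(0,0,0,1)$.

A \emph{splitting} $\theta$ on a finite set $F\subset\Gamma$ is a family of continuous functions $\theta_\gamma:\Omega\to\{0,1\}$, for $\gamma\in F$, such that:
\begin{itemize}
\item if $U\in\Omega$ is flat, then $\theta_\gamma(U)=1$ for at most one $\gamma\in U\cap F$;
\item if $U\in\Omega$ is transversal, then $\theta_\gamma(U)=0$ for at most one $\gamma\in U\cap F$.
\end{itemize}
A splitting extends to any larger finite set. Indeed for $\gamma\notin F$ we may put $\theta_\gamma(U)=0$ if $U\cap F$ meets the line through $\gamma$, and $\theta_\gamma(U)=1$ otherwise.

For $a=(\lambda,h,\mu,s)$, a splitting $\theta$ on $F$, and $f\in\Ball(W_*)$, define
\[
\pi_\theta(a)=\mat{\lambda&h_F^T&R^T&s\\0&\lambda I&0&C\\0&0&\lambda I&h_F\\0&0&0&\lambda},\qquad
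\pi_f(a)=\mat{\lambda&\mu(f)\\0&\lambda}.
\]
Here $h_F,R,C$ are the columns in $\Cdb^F$ with entries $h_\gamma$, $\mu_\gamma(\theta_\gamma)$ and $\mu_\gamma(1-\theta_\gamma)$. These maps are normal and uniformly bounded, and their direct sum is bounded below. Give $A$ the matrix norms induced by this direct sum. Then $A$ is a dual operator space with the given weak* topology, and its identity has norm $1$.

We check (J). Let $(x,r,c)$ be admissible with $(r,c)$ symmetric. Each $\pi_f$ is a Jordan homomorphism, so $\|\pi_f(x+r\circ c)\|\le1$ by \eqref{basic}. For a splitting $\theta'$ on $F'$ we have
\[
\|\pi_{\theta'}(a^2)-\pi_{\theta'}(a)^2\|=\Big|\sum_{\gamma\notin F'}h_\gamma\mu_\gamma(1)\Big|,
\]
which tends to $0$ as $F'$ increases. So given $\theta$ and $\epsilon>0$, there is an extension $\theta'$ of $\theta$ with $\|\pi_{\theta'}(r\circ c)-\pi_{\theta'}(r)\pi_{\theta'}(c)\|<\epsilon$. As $\pi_\theta$ is a compression of $\pi_{\theta'}$, \eqref{basic} gives $\|\pi_\theta(x+r\circ c)\|\le1+\epsilon$. By Theorem \ref{main}, $A$ is a Jordan operator algebra.

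\emph{Two estimates.} Let $k_\gamma\in A$ be the standard unit vectors of $\ell^2(\Gamma)$; they have norm $1$ in $A$. Let $b_{\gamma,U}\in W\subset A$ have the point mass at $U$ in coordinate $\gamma$, and zero elsewhere. Then $2k_\gamma\circ b_{\gamma,U}=w$. For $\gamma\in F$, $\pi_\theta(b_{\gamma,U})$ is a matrix unit, lying in the first row if $\theta_\gamma(U)=1$ and in the last column otherwise. For $\gamma\notin F$ it is zero. As $\gamma$ runs over $U\cap F$, these matrix units lie in distinct rows if $U$ is flat, and in distinct columns if $U$ is transversal. Also $\sum_\gamma|b_{\gamma,U}(f)|^2\le1$ for $f\in\Ball(W_*)$. So for finite $U$, the family $(b_{\gamma,U})_{\gamma\in U}$ is a contractive row if $U$ is flat, and a contractive column if $U$ is transversal.

Suppose that $\pi$ is a normal completely bounded Jordan representation with $\langle\pi(w)\xi,\eta\rangle=1$ for some vectors $\xi,\eta$. The functions
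\[
g_\gamma(U)=\langle\pi(b_{\gamma,U})\pi(k_\gamma)\xi,\eta\rangle
\]
are continuous on $\Omega$, and $1-g_\gamma(U)=\langle\pi(k_\gamma)\pi(b_{\gamma,U})\xi,\eta\rangle$. With $M=\|\pi\|_{cb}^4\|\xi\|^2\|\eta\|^2$, the last paragraph gives, for finite $U$,
\begin{equation}\label{two}
\sum_{\gamma\in U}|g_\gamma(U)|^2\le M\ \ (U\text{ flat}),\qquad
\sum_{\gamma\in U}|1-g_\gamma(U)|^2\le M\ \ (U\text{ transversal}).
\end{equation}

\emph{The contradiction.} By continuity at $\{\gamma\}$, there is a finite $F_\gamma\subset\Gamma\setminus\{\gamma\}$ such that $|g_\gamma(U)-g_\gamma(\{\gamma\})|<\frac14$ whenever $\gamma\in U$ and $U\cap F_\gamma=\emptyset$. Colour $\gamma$ by the number $|F_\gamma|$, together with whether or not $|g_\gamma(\{\gamma\})|\ge\frac12$. There are countably many colours. So each line has an infinite subset of one colour, and the same colour serves for infinitely many lines. This colour class contains an infinite flat set and an infinite transversal set. Let $N$ be the value of $|F_\gamma|$ on it.

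Join $\gamma$ to each point of $F_\gamma$. Every finite subgraph of the colour class has a vertex of degree at most $2N$. Hence any $(2N+1)n$ points of the class contain an $n$-point set $U$ with $U\cap F_\gamma=\emptyset$ for all $\gamma\in U$. If $|g_\gamma(\{\gamma\})|\ge\frac12$ on the class, choose such a $U$ flat. Otherwise $|1-g_\gamma(\{\gamma\})|>\frac12$ on the class, and we choose $U$ transversal. In either case \eqref{two} gives $n/16\le M$ for every $n$, which is absurd.
\end{proof}

We finish with two questions which our methods leave open.
\begin{enumerate}
\item[(1)] Is there a comparable characterization of Jordan operator algebras up to isometry, using only the norm of $A$?
\item[(2)] Which internal condition singles out, among Jordan operator algebras with a nonseparable operator space predual, those having a normal completely isometric Jordan representation?
\end{enumerate}

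\end{document}
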